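# Counting nodal curves by interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kleiman and Piene's formulas for the number of curves with at most eight nodes, or with a triple point and at most three nodes, in a suitably ample linear system on a surface. Bertini's theorem turns the count into an integral. Inclusion–exclusion expresses the integral through universal forms in three variables. The semicontinuity of the δ-invariant then determines these forms by an interpolation small enough to do by hand.

## 1. Introduction

Let $S$ be a smooth irreducible complex projective surface, and $|\mathcal L|$ a complete linear system of dimension $n$ on it. Call a curve *$r$-nodal* if its singularities are exactly $r$ ordinary nodes. We seek the number $N_r$ of $r$-nodal members of $|\mathcal L|$ through $n-r$ general points, in terms of
$$d:=\mathcal L^2,\quad k:=\mathcal L\cdot\mathcal K_S,\quad s:=\mathcal K_S^2,\quad x:=c_2(S).$$
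Define polynomials $P_r$ by $\sum_{r\ge0} P_rt^r/r!=\exp\bigl(\sum_{q\ge1} a_qt^q/q!\bigr)$, where
$$\begin{aligned}
a_1&:=3d+2k+x,\\
a_2&:=-42d-39k-6s-7x,\\
a_3&:=1380d+1576k+376s+138x,\\
a_4&:=-72360d-95670k-28842s-3888x,\\
a_5&:=5225472d+7725168k+2723400s+84384x,\\
a_6&:=-481239360d-778065120k-308078520s+7918560x,\\
a_7&:=53917151040d+93895251840k+40747613760s-2465471520x,\\
a_8&:=-7118400139200d-13206119880240k-6179605765200s+516524964480x.
\end{aligned}$$
Extending work of Vainsencher [18], Kleiman and Piene [8] found the following answer.

**Theorem (1.1)** *Let $\mathcal L=\mathcal M^{\otimes m}\otimes\mathcal N$ with $\mathcal M$ very ample and $\mathcal N$ spanned. If $r\le8$ and $m\ge3r$, then $N_r=P_r(d,k,s,x)/r!$.*

They also allowed a triple point. Let $\tau$ be one of the types $D_4$, $D_6$, $E_7$, and let $\operatorname{cod}\tau$ be $4$, $6$, $7$ respectively. Set $r:=\operatorname{cod}\tau+j$. Let $N(\tau,j)$ count the curves through $n-r$ general points whose singularities are one point of type $\tau$ and $j$ nodes. Set
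$$\begin{aligned}
a_0^{D_4}&:=15d+20k+5s+5x,\\
a_1^{D_4}&:=-420d-624k-196s-100x,\\
a_2^{D_4}&:=18480d+29946k+10932s+3120x,\\
a_3^{D_4}&:=-1135080d-1977552k-807006s-128700x,\\
a_0^{D_6}&:=224d+406k+168s+28x,\\
a_1^{D_6}&:=-8316d-16008k-7281s-546x,\\
a_0^{E_7}&:=252d+488k+217s+42x.
\end{aligned}$$

**Theorem (1.2)** *Let $\mathcal L$ be as above, with $m\ge3r$. For the seven pairs $(\tau,j)$ just listed,*
$$j!\,N(\tau,j)=\sum_{i=0}^j\binom ji a_i^\tau P_{j-i}.$$

Multiplied out, these are the seven formulas of [8, (1.2)].

Besides standard facts about Hilbert schemes and cohomology, our proofs quote two general results: the existence of local Chern classes, and the semicontinuity of $\delta$. Both are stated in Section 3. We use no classification of singularities, no versal deformation space, and no previously known count of curves.

Several of the ideas are borrowed. The integral in Section 2 is Göttsche's [4, §5]. The comparison of a surface with its tangent bundle in Section 3 follows Li [12] and Rennemo [15]. The exponential formula in "residual" polynomials is due to Kazarian [7], who computed such polynomials by Rimányi's method [16] of restricting to weighted homogeneous singularities. What we add is a brief proof of that formula, from one product of local Chern classes, in a form that permits interpolation without any transversality argument. We then carry out the interpolation in full.

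In Section 2, we write $N_r$ as an integral. In Section 3, we prove the exponential formula and a vanishing lemma. Both sections are valid for every $r$. In Section 4, we find the coefficients and prove the theorems. In Section 5, we compare this proof with earlier ones.

## 2. Clusters of double points

In the following construction, $S$ may also be $\mathbb C^2$. Let $I$ be a nonempty finite set. Given distinct points $p_i\in S$ for $i\in I$, and given $J\subset I$, let $\xi_J$ be the subscheme with ideal $\prod_{i\in J}\mathfrak m_{p_i}^2$. The tuples $((p_i),(\xi_J))$ form a subset
$$X_I^\circ\subset S^I\times\prod_{J\subset I}\operatorname{Hilb}^{3|J|}S.$$
Its closure $X_I$ is a variety of dimension $2|I|$. At every point of $X_I$, the cycle of $\xi_J$ is $3\sum_{i\in J}p_i$, and $\xi_K\subset\xi_J$ whenever $K\subset J$, because these conditions are closed. The projection $\pi\colon X_I\to S^I$ is proper, since the Hilbert–Chow maps are.

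Let $\mathcal E_J$ be the vector bundle on $X_I$ with fibers $H^0(\mathcal L|\xi_J)$. It has rank $3|J|$, and there are restriction maps $\mathcal E_J\to\mathcal E_K$ for $K\subset J$. When $I=\{1,\dots,r\}$, write $X_r$ for $X_I$ and $\mathcal E$ for $\mathcal E_I$.

**Proposition (2.1)** *Let $S$ be projective, and $\mathcal L$ be as in Theorem (1.1). For every $r\ge1$, if $m\ge3r$, then*
$$r!\,N_r=\int_{X_r}c(\mathcal E).$$

Indeed, $H^0(\mathcal L)\to H^0(\mathcal L|\xi)$ is onto for every $\xi$ of length at most $m+1$. For forms of degree $m$ separate any such subscheme of a projective space, and $\mathcal N$ has a section vanishing nowhere on $\xi$. Consequently $\mathcal I_\xi\mathcal L$ is spanned if $\xi$ has length at most $m$. Otherwise its sections would all vanish on a subscheme of length one more, contradicting the surjectivity.

Let $\Gamma\subset X_r\times|\mathcal L|$ be the scheme of pairs whose curve contains $\xi_I$. It is a projective bundle over $X_r$, so a variety of dimension $n-r$. Its class is $c_{3r}(\mathcal E\otimes\mathcal O(1))$. Hence the pushforward of $[\Gamma]$ to $|\mathcal L|$ has degree $\int c_{2r}(\mathcal E)$.

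Fix a point of $X_r^\circ$. Since $\mathcal I_{\xi_I}\mathcal L$ is spanned, a general section has a nondegenerate quadratic part at each $p_i$. By Bertini's theorem, its curve is smooth elsewhere. Thus the curve at a general point of $\Gamma$ is $r$-nodal.

Conversely, every $r$-nodal curve arises from exactly $r!$ points of $\Gamma$ over $X_r^\circ$. The rest of $\Gamma$, lying over $X_r-X_r^\circ$, has dimension less than $n-r$. So the image $\Sigma$ of $\Gamma$ is the closure of the set of $r$-nodal curves, it has dimension $e:=n-r$, and $r!\deg\Sigma=\int c_{2r}(\mathcal E)$.

It remains to impose the points; here we repeat the argument of [8, (4.7)]. Form the scheme $\Lambda\subset\Sigma\times S^e$ of tuples $(C,q_1,\dots,q_e)$ with all $q_i\in C$. Choose a smooth dense open subset of $\Sigma$ consisting of $r$-nodal curves. Let $\Lambda^\circ$ be the locus where $C$ lies in this subset and the $q_i$ are smooth points of $C$. Then $\Lambda^\circ$ is smooth of dimension $2e$, and its complement has smaller dimension.

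By generic smoothness, a general fiber of $\Lambda\to S^e$ is therefore finite, reduced, and contained in $\Lambda^\circ$. This fiber is the section of $\Sigma$ by $e$ hyperplanes. Hence $N_r=\deg\Sigma$, and the proposition is proved.

## 3. Residual forms

We use rational cohomology. For a class $\gamma$ on $X_I$, we write $\pi_*\gamma$ for the class on $S^I$ dual to the pushforward of $\gamma\cap[X_I]$ in Borel–Moore homology.

By the *model* we mean $S=\mathbb C^2$ with $\mathcal L$ trivial, taken equivariantly for $U(2)\times U(1)$. The first factor acts on the plane, and the second on the fibers of $\mathcal L$. Let $v$ be the equivariant Chern class of $\mathcal L$, let $\alpha,\beta$ be the Chern roots of the tangent bundle, and set
$$u:=\alpha+\beta,\qquad w:=\alpha\beta.$$
The equivariant cohomology ring of $(\mathbb C^2)^r$ is $\mathbb Q[v,u,w]$. We call its homogeneous elements *forms*; here $w$ has degree 2. In the model, set $Q_r:=\pi_*c_{3r}(\mathcal E)$, a form of degree $3r$. Set $Q_0:=1$ and
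$$Z_r:=\frac{Q_r}{r!\,w^r},\qquad Z(t):=\sum_{r\ge0}Z_rt^r.$$

Given a form $R$ and a projective surface $S$, let $\langle R\rangle$ be the integral over $S$ of the value of $R$ at $v=1+c_1(\mathcal L)$, $u=c_1(S)$, $w=c_2(S)$. Explicitly, omitting terms of lower degree in $v$,
$$\bigl\langle \lambda_0v^e-\lambda_1v^{e-1}u+v^{e-2}(\lambda_2u^2+\lambda_3w)+\cdots\bigr\rangle=\tbinom e2\lambda_0d+(e-1)\lambda_1k+\lambda_2s+\lambda_3x.\tag{3.1}$$

**Proposition (3.2)** *There are forms $R_q$ of degree $q+2$ such that*
$$Z(t)=\exp\Bigl(\frac1w\sum_{q\ge1}R_q\frac{t^q}{q!}\Bigr),\tag{3.2.1}$$
*and such that, for every projective $S$ and every $\mathcal L$,*
$$1+\sum_{r\ge1}\frac{t^r}{r!}\int_{X_r}c(\mathcal E)=\exp\Bigl(\sum_{q\ge1}\langle R_q\rangle\frac{t^q}{q!}\Bigr).\tag{3.2.2}$$

The proof uses local Chern classes [6], in the following form.

> *Let $\mathcal F$ be a bounded complex of complex vector bundles on a space $X$, exact off a closed subset $\Delta$. Set $c(\mathcal F):=\prod c(\mathcal F^i)^{(-1)^i}$. Then $c(\mathcal F)-1$ has a canonical lift to $H^*(X,X-\Delta)$, compatible with pullback under continuous maps.*

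In the model, we apply this result to Borel constructions, one degree at a time.

For $J\subset I$, the bundles $\mathcal E_K$ with $K\subset J$ and their restriction maps form a commutative cube. Let $\mathcal F_J$ be its total complex:
$$\mathcal E_J\to\bigoplus_{|J-K|=1}\mathcal E_K\to\bigoplus_{|J-K|=2}\mathcal E_K\to\cdots.$$
Let $\Delta_J\subset X_I$ be the locus where the $p_i$ with $i\in J$ all coincide.

Then $\mathcal F_J$ is exact off $\Delta_J$. Indeed, at a point off $\Delta_J$, split $J$ into nonempty parts $J'$ and $J''$ that index disjoint sets of points. Comparing lengths gives $\xi_K=\xi_{K\cap J'}\sqcup\xi_{K\cap J''}$ for every $K\subset J$. So the fiber of the cube is a direct sum of two cubes. In each of the two, the maps in some direction are all identities, so the total complex is exact.

For $|J|\ge2$, let $\phi_J\in H^*(X_I,X_I-\Delta_J)$ be the lift of $c(\mathcal F_J)-1$. Inclusion–exclusion gives $[\mathcal E_I]=\sum_{J\subset I}[\mathcal F_J]$. Therefore
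$$c(\mathcal E_I)=\prod_{i\in I}c(\mathcal E_{\{i\}})\prod_{|J|\ge2}(1+\phi_J).$$
Expand the second product, as in Mayer's cluster expansion in statistical mechanics. Each term is indexed by a collection of subsets $J$. To it assign the finest partition of $I$ in which each of these $J$ lies within a block.

Let $\kappa_I$ be the sum of the terms whose partition has one block, including the factor $\prod c(\mathcal E_{\{i\}})$. For such a term, the $\Delta_J$ intersect in $\Delta_I$. Hence
$$\kappa_I\in H^*(X_I,X_I-\Delta_I).$$
Push $\kappa_I\cap[X_I]$ forward along the proper map $\Delta_I\to S$, and call the resulting class $\rho_{|I|}\in H^*(S)$.

Grouping all the terms by their partition $\mathcal P$ gives $c(\mathcal E_I)=\sum_{\mathcal P}\prod_{J\in\mathcal P}\kappa_J$, where $\kappa_J$ is pulled back from $X_J$. The map $X_I\to\prod_{J\in\mathcal P}X_J$ is proper and birational. So, if $\iota_J\colon S\to S^J$ denotes the diagonal, the projection formula yields
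$$\pi_*c(\mathcal E_I)=\sum_{\mathcal P}\prod_{J\in\mathcal P}\iota_{J*}\rho_{|J|},\tag{3.2.3}$$
the products being exterior products.

In the model, $\rho_q$ is a power series in $v,u,w$. We claim that, on a projective $S$, the class $\rho_q$ is the value of this series at $c_1(\mathcal L),c_1(S),c_2(S)$.

Let $F$ be the locus $p_1=0$ in $X_q(\mathbb C^2)$. Translation gives $X_q(\mathbb C^2)=\mathbb C^2\times F$. So the series is the equivariant integral over $F$ of $\kappa_I$, which has compact support there. Let $F_S\to S$ be the bundle with fiber $F$ associated to the unitary frames of $T_S$ and $\mathcal L$. Integration along the fiber commutes with pullback from the classifying space. Hence the asserted value is the integral of $\kappa_I$ along the fibers of $F_S$.

To compare $F_S$ with $X_q$, choose the following data for each $p\in S$, varying smoothly with $p$:

- a holomorphic map from a neighborhood of $p$ to $T_pS$, which sends $p$ to $0$ and has the identity as its differential there;
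- a holomorphic fiberwise linear map $\mathcal L\to\mathcal L_p$ near $p$, which is the identity at $p$.

Such choices exist locally in $p$. The conditions are convex, so a partition of unity gives a global choice. Near $p$, these maps are a chart and a trivialization.

The construction of $X_q$ is local in the analytic topology. So the charts centered at $p_1$ give a homeomorphism, over $S$, between neighborhoods of the loci $\Delta_I$ in $X_q$ and in $F_S$. It is holomorphic on the fibers, so preserves orientations. Through the trivializations, it preserves the $\mathcal E_J$ and their restriction maps, and hence $\kappa_I$. The claim follows by excision.

Now read (3.2.3) in the model. There $\iota_{J*}$ is multiplication by $w^{|J|-1}$. Also, $\mathcal E$ is the tensor product of the character $v$ with a bundle on which $U(1)$ acts trivially. So $c(\mathcal E)$ is obtained from $c_{3r}(\mathcal E)$ by replacing $v$ with $1+v$. Thus
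$$Q_r(1+v,u,w)=\sum_{\mathcal P}\prod_{J\in\mathcal P}w^{|J|-1}\rho_{|J|}.$$
By induction, $w^{r-1}\rho_r$ is a form of degree $3r$ evaluated at $(1+v,u,w)$. Therefore $\rho_r=R_r(1+v,u,w)$ for a form $R_r$ of degree $r+2$.

The exponential formula for set partitions now gives (3.2.1). On a projective $S$, the claim gives $\int_S\rho_q=\langle R_q\rangle$, so integrating (3.2.3) gives (3.2.2). The proposition is proved.

To find the $R_q$, we use the semicontinuity of the δ-invariant [5, Ch. II, §2.6].

> *In a small deformation of a reduced plane curve germ, the δ-invariants of the singular points of a nearby fiber have sum at most the δ-invariant of the germ.*

**Lemma (3.3)** *Let $f(y,z)$ be a nonzero polynomial without multiple factors. Assume it is homogeneous of degree $v_0$ when $y,z$ have positive rational weights $\alpha_0,\beta_0$. Let $\delta(f)$ be its δ-invariant at the origin, taken as $0$ if $f$ is constant. Then $Z_r$ vanishes at $(v,\alpha,\beta)=(v_0,\alpha_0,\beta_0)$ for every $r>\delta(f)$.*

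Indeed, we may take the weights to be integers. They define a circle action on the model, for which $f$ is an invariant section of $\mathcal L$. So $f$ induces an invariant section of $\mathcal E$. If this section has no zero, then the circle-equivariant class $c_{3r}(\mathcal E)$ vanishes, and so does the value of $Q_r$.

Suppose the section has a zero. The corresponding $p_i$ are singular points of $f=0$, so they all lie at the origin. The polynomials of degree at most $\max(3r,\deg f)$ span $\mathcal E$. Hence those vanishing on $\xi_I$ form a vector bundle over $X_r$, in which the part over $X_r^\circ$ is dense. So $f$ is a limit of polynomials whose curves have $r$ distinct singular points tending to the origin. By semicontinuity, $r\le\delta(f)$. The lemma is proved.

## 4. Proofs of the theorems

The case $r=0$ of Theorem (1.1) is trivial. By Propositions (2.1) and (3.2), it remains to show that $\langle R_q\rangle=a_q$ for $q\le8$.

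On $X_1=S$, the bundle $\mathcal E$ is that of 1-jets. So $R_1=Q_1=v(v-\alpha)(v-\beta)$. Apply Lemma (3.3) to $f=1$, $y$, and $z$, with arbitrary weights. It shows that $Z=1$ on the planes $v=0$, $v=\alpha$, and $v=\beta$. Hence $R_1$ divides every $R_q$, and we may write
$$R_{j+1}=(-1)^jj!\,R_1B_j,$$
where $B_j$ is a form of degree $j$ and $B_0=1$. Differentiating (3.2.1) gives $Z'/Z=Z_1\sum B_j(-t)^j$, that is,
$$(j+1)Z_{j+1}=Z_1\sum_{i=0}^j(-1)^iB_iZ_{j-i},\qquad Z_1=R_1/w.\tag{4.1}$$

First restrict to the plane $v=2\beta$, where $\alpha Z_1=v(v-\alpha)$. By (4.1), for $r\ge1$ the function $r!\,\alpha^rZ_r$ is there a homogeneous polynomial of degree $2r$ in $v,\alpha$, monic in $v$ and divisible by $v$. It vanishes at $v=i\alpha$ for $1\le i<2r$, because $\delta(z^2+y^i)=\lfloor i/2\rfloor$. Hence
$$r!\,\alpha^rZ_r=v(v-\alpha)\cdots\bigl(v-(2r-1)\alpha\bigr).$$
Comparing consecutive coefficients, we get
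$$\alpha Z'=v(v-\alpha)Z-\alpha(4v-6\alpha)tZ'+4\alpha^2t^2Z''.$$
Divide by $Z$, use $Z''/Z=(Z'/Z)'+(Z'/Z)^2$, and substitute $\alpha=u-v/2$. We find that, on this plane, $B_j$ agrees with the form $U_j(v,u)$ defined by $U_0=1$ and
$$U_j=\bigl((2j+5)v-(4j+2)u\bigr)U_{j-1}+v(6v-4u)\sum_{i=0}^{j-2}U_iU_{j-2-i}.\tag{4.2}$$

By symmetry, $B_j=U_j$ on the plane $v=2\alpha$ too. On the plane $v=u$, the lemma applied to $f=yz$ gives $Z=1+vt$, so $B_j=v^j$. There $U_j$ is also a multiple of $v^j$, and the two agree at $(v,\alpha,\beta)=(2,1,1)$. So they agree on this third plane as well. Set
$$\begin{aligned}
G&:=(v-u)(v-2\alpha)(v-2\beta)=(v-u)(v^2-2uv+4w),\\
H&:=(v-\alpha-2\beta)(v-2\alpha-\beta)=v^2-3uv+2u^2+w.
\end{aligned}$$
Then $G$ divides $B_j-U_j$. Dividing the quotient by $H$, as a polynomial in $w$, we get
$$B_j=U_j-G\,V_j+GH\,W_j.\tag{4.3}$$
Here $V_j(v,u)$ has degree $j-3$, and $W_j(v,u,w)$ has degree $j-5$. In particular, $B_j=U_j$ for $j\le2$.

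We find $V_j$ and $W_j$ from the nine curves in Table 4-1. Their δ-invariants come from Milnor's formula $2\delta=\mu+b-1$, where $\mu=(v-\alpha)(v-\beta)/\alpha\beta$ and $b$ is the number of branches. The last column is filled in as the computation proceeds.

**Table 4-1. Test curves**

| type | $f$ | $(v,\alpha,\beta)$ | $\delta$ | $G$ | $H$ | $Z_1,\dots,Z_\delta$ |
|---|---|---|---|---|---|---|
| $D_4$ | $yz^2+y^3$ | $(3,1,1)$ | 3 | 1 | 0 | 12, 18, 12 |
| $D_5$ | $yz^2+y^4$ | $(4,1,3/2)$ | 3 | 3 | 0 | 20, 70, 60 |
| $D_6$ | $yz^2+y^5$ | $(5,1,2)$ | 4 | 6 | 0 | 30, 195, 300, 180 |
| $D_7$ | $yz^2+y^6$ | $(6,1,5/2)$ | 4 | 10 | 0 | 42, 441, 1260, 1260 |
| $D_8$ | $yz^2+y^7$ | $(7,1,3)$ | 5 | 15 | 0 | 56, 868, 4200, 6720, 3360 |
| $E_6$ | $z^3+y^4$ | $(6,3/2,2)$ | 3 | 15 | 1/2 | 36, 270, 540 |
| $E_7$ | $z^3+y^3z$ | $(9,2,3)$ | 4 | 60 | 2 | 63, 945, 4095, 3780 |
| $E_8$ | $z^3+y^5$ | $(15,3,5)$ | 4 | 315 | 8 | 120, 3780, 37800, 113400 |
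| $X_{1,0}$ | $z^4+y^4$ | $(4,1,1)$ | 6 | 8 | 1 | 36, 360, 1248, 1368, 864, 288 |

Let $3\le j\le7$, and suppose $B_0,\dots,B_{j-1}$ are known. At each test point, (4.1) gives $Z_1,\dots,Z_j$. If $\delta\le j$, then $Z_{j+1}=0$ by Lemma (3.3), so (4.1) also gives the value of $B_j$. These values determine $B_j$, as follows.

1. The $j-2$ points $D_4,\dots,D_{j+1}$ have $\delta\le j$ and $H=0$, and their ratios $u/v$ are distinct. So they determine $V_j$.
2. For $j\ge5$, the $j-4$ points $E_6,\dots,E_{j+1}$ have $\delta\le j$ and $v=3\beta$, and their ratios $u/v$ are distinct. So they determine $W_j$ modulo $(v-3\alpha)(v-3\beta)=v^2-3uv+9w$. This settles $W_5$ and $W_6$.
3. One constant remains in $W_7$. The point $X_{1,0}$ determines it.

For example, $B_1=9$ and $B_2=93$ at $D_4$. So $Z_1,Z_2,Z_3$ are $12,18,12$, and the equation $Z_4=0$ gives $B_3=12\cdot93-18\cdot9+12=966$. Since $U_3=1005$ and $G=1$ there, $V_3=39$.

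Table 4-2 lists the values of the $B_j$ at the test points, and Table 4-3 lists the resulting forms. Every entry can be checked by substitution in (4.1), (4.2), and (4.3).

**Table 4-2. Values at the test points**

| | $B_1$ | $B_2$ | $B_3$ | $B_4$ | $B_5$ | $B_6$ | $B_7$ |
|---|--:|--:|--:|--:|--:|--:|--:|
| $D_4$ | 9 | 93 | 966 | 10026 | 104040 | 1079604 | 11202840 |
| $D_5$ | 13 | 199 | 3130 | 49450 | 781840 | 12363100 | 195500200 |
| $D_6$ | 17 | 345 | 7311 | 156975 | 3384045 | 73042425 | 1577160495 |
| $D_7$ | 21 | 531 | 14181 | 386631 | 10627281 | 293040531 | 8090358381 |
| $D_8$ | 25 | 757 | 24412 | 808576 | 27105400 | 913585792 | 30867831232 |
| $E_6$ | 21 | 531 | 13986 | 371466 | 9883296 | 263055276 | 7002091656 |
| $E_7$ | 33 | 1329 | 56397 | 2428461 | 105015393 | 4546996209 | 196952581917 |
| $E_8$ | 57 | 4005 | 299160 | 22801500 | 1750280400 | 134698059000 | 10375679124000 |
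| $X_{1,0}$ | 16 | 320 | 6856 | 150336 | 3322224 | 73611168 | 1632513600 |

**Table 4-3. The forms, with $v=1$**
$$\begin{aligned}
U_1&=7-6u\\
U_2&=69-128u+60u^2\\
U_3&=843-2502u+2500u^2-840u^3\\
U_4&=12081-50488u+79832u^2-56544u^3+15120u^4\\
U_5&=197127-1079454u+2382968u^2-2648368u^3+1480368u^4-332640u^5\\
U_6&=3595509-24621624u+70727508u^2-108998080u^3\\
&\qquad+94968176u^4-44320128u^5+8648640u^6\\
U_7&=72393003-599825790u+2142215228u^2-4271708184u^3\\
&\qquad+5132943632u^4-3714276768u^5+1497718080u^6-259459200u^7\\[4pt]
V_3&=39\\
V_4&=1713-2070u\\
V_5&=60291-153879u+99540u^2\\
V_6&=2072457-8301801u+11203470u^2-5087880u^3\\
V_7&=73886919-410089773u+860623551u^2-808718652u^3+286902000u^4\\[4pt]
W_5&=6390\\
W_6&=557085-776160u\\
W_7&=32880160-94397745u+68981220u^2-2724480w
\end{aligned}$$

Lemma (3.3) supplies more equations than we used, and they serve as checks. For instance, at $E_8$ we used only $Z_8=0$, and the forms above do give $Z_5=Z_6=Z_7=0$ there.

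Finally, set $v=1$ and discard the terms of degree more than 2 in $\alpha,\beta$. Then
$$R_1=1-u+w,\qquad G=1-3u+2u^2+4w,\qquad GH=1-6u+13u^2+5w.$$
So (4.3) gives $B_j=b_0-b_1u+b_2u^2+b_3w$, with the coefficients in Table 4-4.

**Table 4-4. Initial coefficients of $B_j$**

| $j$ | $b_0$ | $b_1$ | $b_2$ | $b_3$ |
|---|--:|--:|--:|--:|
| 0 | 1 | 0 | 0 | 0 |
| 1 | 7 | 6 | 0 | 0 |
| 2 | 69 | 128 | 60 | 0 |
| 3 | 804 | 2385 | 2422 | −156 |
| 4 | 10368 | 43279 | 70196 | −6852 |
| 5 | 143226 | 783042 | 1784279 | −209214 |
| 6 | 2080137 | 14221122 | 42372786 | −5504403 |
| 7 | 31386244 | 259753965 | 966358290 | −133871356 |

By (3.1),
$$\langle R_{j+1}\rangle=(-1)^jj!\Bigl(\tbinom{j+3}2b_0\,d+(j+2)(b_0+b_1)\,k+(b_1+b_2)\,s+(b_0+b_3)\,x\Bigr).$$
The eight rows give $a_1,\dots,a_8$. This proves Theorem (1.1).

We turn to Theorem (1.2). Adjoin an index $0$ to $I=\{1,\dots,j\}$. Take coordinates $y,z$ at $p_0$, and set $\mathfrak n:=(z)+\mathfrak m^2$. At $p_0$, replace $\mathfrak m^2$ by
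$$\mathfrak m^3,\qquad \mathfrak m\mathfrak n^2=(yz^2,z^3,y^3z,y^5),\qquad\text{or}\qquad\mathfrak n(\mathfrak n^2+\mathfrak m^3)=(z^3,y^2z^2,y^3z,y^5),$$
according as $\tau$ is $D_4$, $D_6$, or $E_7$. The colengths are 6, 9, and 10. The last two ideals depend only on a tangent direction, which we let vary.

A general element of the ideal has type $\tau$, because its initial part is nondegenerate for the weights in Table 4-1. Conversely, a germ of type $\tau$ lies in exactly one such ideal, the direction being that of its multiple tangent.

Form $X_I$ as before. The length of $\xi_I$ is at most $3r$, and it exceeds $\dim X_I$ by $r$. So the proof of Proposition (2.1) gives $j!\,N(\tau,j)=\int c(\mathcal E_I)$.

The proof of Proposition (3.2) applies too, since the maps $X_I\to\prod X_J$ remain birational. The only change is that a block consisting of $0$ and $i$ other indices contributes a new form $R_i^\tau$, of degree $\operatorname{cod}\tau+i+2$. Let $Q_j^\tau$ be the pushforward of the top Chern class of $\mathcal E_I$ in the model. Separating the block of $0$ in (3.2.3), we obtain
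$$\sum_j\frac{Q^\tau_j}{w^j}\frac{t^j}{j!}=Z(t)\sum_iR_i^\tau\frac{t^i}{i!},\qquad j!\,N(\tau,j)=\sum_i\binom ji\langle R_i^\tau\rangle P_{j-i}.$$

Now argue as in Lemma (3.3). A monomial of degree at most 2 has no triple point, so it induces a nowhere vanishing section of $\mathcal E_I$. Hence every $Q_j^\tau$ vanishes on the six corresponding planes, whose union is given by $R_1G=0$. So $R_i^\tau=i!\,R_1G\,T_i^\tau$ for a form $T_i^\tau$ of degree $\operatorname{cod}\tau+i-4$.

Next, if the section induced by a test curve $f$ has a zero, then $f$ deforms to a curve with a point of type $\tau$ and $j$ other singular points. Since $R_1G\ne0$ at the test points, semicontinuity gives
$$\sum_{i=0}^jT_i^\tau Z_{j-i}=0\quad\text{at every test point with }\delta(f)<\delta(\tau)+j.\tag{4.4}$$

We have $T_0^{D_4}=1$, since $R_1G$ is the top Chern class of the bundle of 2-jets. For the other two types, integrating over the $\mathbb P^1$ of directions gives
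$$T_0^\tau=\frac{g(\alpha,\beta)-g(\beta,\alpha)}{\beta-\alpha}.$$
Here $g$ is the product of the weights of the monomials of degree at least 3 outside the ideal. For $D_6$, it is $(v-3\alpha)(v-4\alpha)(v-2\alpha-\beta)$. For $E_7$, it has the further factor $v-\alpha-2\beta$.

Division by $H$ shows, as before, that a form of degree $e\le3$ is determined by its values at $D_4,\dots,D_{e+4}$ and, if $e\ge2$, at $E_6,\dots,E_{e+4}$. Equation (4.4) supplies these values for the four remaining forms. With $v=1$, the results are
$$\begin{aligned}
T_1^{D_4}&=-20+24u,\\
T_2^{D_4}&=330-819u+540u^2-90w,\\
T_3^{D_4}&=-5255+20179u-27510u^2+13320u^3+(4825-6780u)w,\\
T_0^{D_6}&=8-26u+24u^2-12w,\\
T_1^{D_6}&=-231+1077u-1818u^2+1080u^3+(609-900u)w,\\
T_0^{E_7}&=(7-12u)(1-3u+2u^2+w).
\end{aligned}$$
Multiply $T_i^\tau$ by $i!\,R_1G=i!\,(1-4u+5u^2+5w+\cdots)$, and apply (3.1). We get $\langle R_i^\tau\rangle=a_i^\tau$ in all seven cases. This proves Theorem (1.2).

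## 5. Earlier treatments

Kleiman and Piene add one node at a time by blowing up. Worse singularities then contribute, so they must classify the equisingularity types of low codimension and control the stratum of each. For eight nodes their recursion also has an excess term, whose treatment is completed in [9]. In Section 2, the incidence variety $\Gamma$ is irreducible. So only its general point needs attention, and Bertini's theorem suffices.

Tzeng [17] and Kool, Shende, and Thomas [10] proved that universal polynomials exist for every $r$. The short proof in [10] requires only that $\mathcal L$ be $r$-very ample, an improvement we do not recover. It draws on equigeneric deformation theory, the BPS calculus of [14], and the recursion of [3]. It also leaves the coefficients to a separate computation, which its authors report running up to four nodes.

To reach Theorem (1.1) by that route, one must still evaluate the integrals by machine (compare [11]), or extract the $a_q$ from the Göttsche–Yau–Zaslow formula, whose unknown series come from the Caporaso–Harris recursion [1]. See [2, (1.8) and (1.11)]. In the present proof, Lemma (3.3) and Section 4 take the place of that step.

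Our closest predecessors are Rennemo and Kazarian. Rennemo [15] proves universality for a much wider class of integrals. He localizes an alternating sum over partitions near the small diagonal; doing so takes a technical section of its own, and he does not compute the polynomials. Our class $\kappa_I$ is instead a sum of products of local Chern classes, so it has the required support from the start.

Kazarian [7] derives the exponential formula from a cobordism argument, and computes residual polynomials in low codimension. Ohmoto [13] later gave an algebro-geometric proof of the existence of multisingularity formulas, using operations in algebraic cobordism. For the curves counted here, the complexes $\mathcal F_J$ replace that theory.

## References

1. L. Caporaso and J. Harris, *Counting plane curves of any genus*, Invent. Math. **131** (1998), 345–392.
2. T. Dedieu, *Node polynomials for curves on surfaces*, arXiv:2510.06839.
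3. G. Ellingsrud, L. Göttsche, and M. Lehn, *On the cobordism class of the Hilbert scheme of a surface*, J. Alg. Geom. **10** (2001), 81–100.
4. L. Göttsche, *A conjectural generating function for numbers of curves on surfaces*, Comm. Math. Phys. **196** (1998), 523–533.
5. G.-M. Greuel, C. Lossen, and E. Shustin, *Introduction to Singularities and Deformations*, Springer, 2007.
6. B. Iversen, *Local Chern classes*, Ann. Sci. École Norm. Sup. **9** (1976), 155–169.
7. M. E. Kazarian, *Multisingularities, cobordisms, and enumerative geometry*, Russian Math. Surveys **58** (2003), 665–724.
8. S. Kleiman and R. Piene, *Enumerating singular curves on surfaces*, Contemp. Math. **241** (1999), 209–238; revised version, arXiv:math/9903192.
9. S. Kleiman and R. Piene, *Node polynomials for curves on surfaces*, SIGMA **18** (2022), 059.
10. M. Kool, V. Shende, and R. P. Thomas, *A short proof of the Göttsche conjecture*, Geom. Topol. **15** (2011), 397–406.
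11. T. Laarakker, *The Kleiman–Piene conjecture and node polynomials for plane curves in $\mathbb P^3$*, arXiv:1710.02085.
12. J. Li, *Zero dimensional Donaldson–Thomas invariants of threefolds*, Geom. Topol. **10** (2006), 2117–2171.
13. T. Ohmoto, *Universal polynomials for multi-singularity loci of maps*, arXiv:2406.12166.
14. R. Pandharipande and R. P. Thomas, *Stable pairs and BPS invariants*, J. Amer. Math. Soc. **23** (2010), 267–297.
15. J. V. Rennemo, *Universal polynomials for tautological integrals on Hilbert schemes*, Geom. Topol. **21** (2017), 253–314.
16. R. Rimányi, *Thom polynomials, symmetries and incidences of singularities*, Invent. Math. **143** (2001), 499–521.
17. Y.-J. Tzeng, *A proof of the Göttsche–Yau–Zaslow formula*, J. Differential Geom. **90** (2012), 439–472.
18. I. Vainsencher, *Enumeration of $n$-fold tangent hyperplanes to a surface*, J. Alg. Geom. **4** (1995), 503–526.
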